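\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{Bounds for the Local Reachability Index of Positive 2D Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reachable positive linear system of dimension $n$ reaches all nonnegative states within $n$ steps. For positive 2D systems, Fornasini and Valcher showed that the corresponding number of steps, the local reachability index, can be much larger than $n$. Its maximal value has remained an open problem, with polynomial examples and with upper bounds for special classes of systems. Here we show that the maximum is $\exp(n^{1+o(1)})$, and we determine its logarithm up to a factor $\sqrt{\log n}$.

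We construct systems with a single input and with entries $0$ and $1$ whose index is $\exp(\Omega(n\sqrt{\log\log n}))$. So the index is not bounded by any polynomial, and not even by $C^n$ for any constant $C$.

Conversely, every zero pattern of a Hurwitz product of two nonnegative $n\times n$ matrices already occurs in degree $\exp(O(n\sqrt{\log n}))$. This bounds the index of all locally reachable systems, for any number of inputs.

Finally, we show that deciding local reachability is NP-complete, even for a single input.
\end{abstract}

\section{Introduction and Preliminaries}

A \emph{positive 2D system} of dimension $n$ with $m$ inputs is given by the Fornasini--Marchesini equation \cite{FM78}
\begin{align*}
x(h+1,k+1) = {}& A_1x(h,k+1)+A_2x(h+1,k)\\
&+B_1u(h,k+1)+B_2u(h+1,k),
\end{align*}
where $A_1,A_2$ are nonnegative $n\times n$ matrices and $B_1,B_2$ are nonnegative $n\times m$ matrices. We start with $x(h,k)=0$ on the line $h+k=0$, and choose inputs $u(h,k)\in\R_+^m$ for $h+k\ge0$. A vector is \emph{reachable in $t$ steps} if some choice of inputs produces it as $x(h,k)$ with $h+k=t$. The system is \emph{locally reachable} if every vector of $\R_+^n$ is reachable. The least number of steps that suffices for all these vectors is its \emph{local reachability index}, or \emph{index} for short. The question we study is:
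\begin{quote}
How large can the index of a locally reachable positive 2D system of dimension $n$ be?
\end{quote}

For ordinary positive systems the answer is $n$, by a theorem of Coxson and Shapiro \cite{CS87}. Fornasini and Valcher \cite{FV05} proved that the same bound holds for global reachability of 2D systems. They also found that the local index can far exceed $n$, and they bounded it for some special classes. A linear bound was claimed in \cite{K04} for a more general model, and quadratic bounds were proposed as well. Bailo, Bru, Gelonch and Romero-Viv\'o \cite{BBGR06,BGR09,BGR14} constructed families that exceed earlier proposals, leaving the general question open. To our knowledge, all examples in this literature have polynomial index, and it contains no upper bound that is valid for all systems.

Write $I(n)$ for the largest index of a locally reachable system of dimension at most $n$. Our main result is that there are constants $c,C>0$ such that, for large $n$,
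\[
\exp\big(c\,n\sqrt{\log\log n}\big)\;\le\; I(n)\;\le\;\exp\big(C\,n\sqrt{\log n}\big).
\]
The lower bound needs only one input and matrices with entries $0$ and $1$. It may be surprising that the index exceeds $2^n$, the number of zero patterns of a vector. The reason is that the pattern at a point of the plane depends on the patterns at two other points, so a repeated pattern does not give a periodic continuation.

The closest techniques come from automata theory. Using many cycles to postpone an event until a common multiple of their lengths is a classical idea for automata on one letter \cite{SM73,C86}. There, $n$ states give periods up to $\exp(\Theta(\sqrt{n\log n}))$. With two letters we obtain a separate period from each \emph{pair} of cycles, which roughly squares the exponent. In the other direction, Kopczy\'nski and To \cite{KT10,T10} gave a normal form for the letter counts of the words accepted by an automaton over a fixed alphabet. A bound $I(n)\le\exp(n^{O(1)})$ could be derived from their work. We use their decomposition of walks, and get the exponent $n\sqrt{\log n}$ by showing that two cycles in each strong component suffice to control all periods in the interior of a cone.

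We will work with graphs rather than matrices. A \emph{two-colored digraph} is a finite digraph, with loops allowed, in which each arc has label $a$ or $b$. Two vertices may be joined by arcs of both labels. The \emph{composition} of a walk is the vector $(i,j)\in\N^2$, where $i$ counts its $a$-arcs and $j$ counts its $b$-arcs. Here $0\in\N$, and walks of length zero are allowed. For $v\in\Z^2$ we write $|v|=|v_1|+|v_2|$. Logarithms are natural.

The \emph{influence digraph} of a system has $n$ vertices called \emph{states} and $m$ vertices called \emph{sources}. It has an $a$-arc from state $p$ to state $q$ if $(A_1)_{qp}>0$, and an $a$-arc from source $s$ to state $q$ if $(B_1)_{qs}>0$. The $b$-arcs are defined in the same way from $A_2$ and $B_2$. Let $R_s(v)$ be the set of end points of the walks of composition $v$ that start in $s$. We say that a state $q$ is \emph{isolated at $v$} if $R_s(v)=\{q\}$ for some source $s$. All our arguments start from the following criterion of \cite{FV05}.

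\begin{property}\label{prop:crit}
A system is locally reachable if and only if every state is isolated at some $v$. Its index is then the least $t$ such that every state is isolated at some $v$ with $|v|\le t$.
\end{property}

Indeed, iterating the system equation gives
\[
x(h,k)=\sum_{0<i+j\le h+k}G_{(i,j)}\,u(h-i,k-j),
\]
where column $s$ of $G_v$ is nonnegative and has support $R_s(v)$. So the vectors reachable in $t$ steps form the cone generated by the columns of the $G_v$ with $0<|v|\le t$. This cone contains the $q$-th unit vector if and only if one of these columns has support $\{q\}$.

Section \ref{sec:graph} constructs digraphs in which the first composition that belongs to no walk is very large. Section \ref{sec:red} turns such a digraph into a system with a single input. Section \ref{sec:per} proves a periodicity result for arbitrary two-colored digraphs. In Section \ref{sec:main} we combine these results to obtain the asymptotic bounds and NP-completeness. We conclude in Section \ref{sec:concl}.

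\section{Digraphs with Large Missing Compositions}\label{sec:graph}

Consider a two-colored digraph with a nonempty set of \emph{initial} vertices. We call $v\in\N^2$ \emph{missing} if no walk from an initial vertex has composition $v$. In this section we construct digraphs that have missing compositions, but only very large ones.

The idea is to use the difference between the numbers of $a$'s and $b$'s as a counter. A \emph{move} is a path of two arcs through a \emph{middle vertex}. There are three kinds: a \emph{plus} move has labels $aa$, a \emph{minus} move has labels $bb$, and an \emph{idle} move has labels $ab$. A sequence of $\ell$ moves has composition $(\ell,\ell)$ if it has equally many plus and minus moves. Otherwise its composition is off the diagonal. A walk will first run around one cycle to increase the counter, and then around another cycle to bring it back to zero.

Fix integers $X\ge1$ and $Y\ge2$, and let
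\[
T=\{t : Y<t<2Y,\ \gcd(t,Y)=1\}.
\]
The digraph $G_{X,Y}$ has the following parts.
\begin{enumerate}
\item For each $t\in T$ there are vertices $P_{t,0},\dots,P_{t,t-1}$, of which $P_{t,0}$ is initial. There is a move from $P_{t,i}$ to $P_{t,(i+1)\bmod t}$. It is idle if $i<t-Y$, and plus otherwise.
\item For each $x\in\{1,\dots,X\}$ there are vertices $Q_{x,0},\dots,Q_{x,x-1}$. There is a move from $Q_{x,j}$ to $Q_{x,(j+1)\bmod x}$. It is idle if $j<x-1$, and minus if $j=x-1$.
\item For $i\le t-2$ and every $x$ there is a move from $P_{t,i}$ to $Q_{x,0}$, of the same kind as the move from $P_{t,i}$ in part 1.
\item There is a vertex $S$, with an idle move to $S$ from every $Q_{x,j}$.
\item There are five more vertices $o,y_1,y_2,y_1',y_2'$, of which $o$ is initial, with arcs
\[
o\xrightarrow{a}y_1\xrightarrow{a}y_2\xrightarrow{b}y_1,\qquad
o\xrightarrow{b}y_1'\xrightarrow{b}y_2'\xrightarrow{a}y_1',
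\]
an $a$-loop at $y_1$ and a $b$-loop at $y_1'$.
\end{enumerate}
Moves of the same kind that leave the same vertex share their middle vertex. So each $P_{t,i}$ has one middle vertex, and the vertices $Q_{x,j}$ for a given $x$ have $x+1$ of them together. Since $\sum_{t\in T}t=\frac32Y\varphi(Y)$, where $\varphi$ is Euler's function, the number of vertices is
\begin{equation}\label{eq:size}
N=3Y\varphi(Y)+X^2+2X+6.
\end{equation}

The next lemma shows that the cycles for $t$ and $x$ together test divisibility by $t+xY$.

\begin{lemma}\label{lem:pair}
Let $t\in T$, $1\le x\le X$ and $\ell\in\N$. There is a walk of composition $(\ell,\ell)$ that starts in $P_{t,0}$ and visits $Q_{x,0}$ if and only if $t+xY$ does not divide $\ell$.
\end{lemma}

\begin{proof}
Write $d=t+xY$. Such a walk has even length, so it consists of $\ell$ complete moves. It first arrives in $Q_{x,0}$ after $st+i$ moves, where any $s\ge0$ and any $i$ with $1\le i\le t-1$ are possible. Among these moves there are $sY+e_i$ plus moves, where
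\[
e_i=\max(0,\,i-t+Y).
\]
The rest of the walk has no plus moves, so it must have exactly $sY+e_i$ minus moves. Its possible numbers of moves are therefore $(sY+e_i)x+j$ with $0\le j\le x$, where $j=x$ is realized by ending in $S$. Hence the possible values of $\ell$ are
\[
sd+(i+e_ix+j),\qquad s\ge0,\quad 1\le i\le t-1,\quad 0\le j\le x.
\]
For fixed $i$, the term in parentheses runs through an interval of $x+1$ integers. Since $e_1=0$, the first interval starts at $1$. When $i$ increases by one, the starting point increases by $1$ or by $x+1$, so there are no gaps. Since $e_{t-1}=Y-1$, the last interval ends at $t-1+(Y-1)x+x=d-1$. So the term in parentheses takes exactly the values $1,\dots,d-1$.
\end{proof}

The numbers $t+xY$ are precisely the elements of
\[
D=\{d : 2Y<d<(X+2)Y,\ \gcd(d,Y)=1\}.
\]
Write $L_{X,Y}$ for the least common multiple of $D$.

\begin{proposition}\label{prop:missing}
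The missing compositions of $G_{X,Y}$ are the vectors $(\ell,\ell)$ in which $\ell$ is a positive multiple of $L_{X,Y}$.
\end{proposition}

\begin{proof}
The walks that start in $o$ have exactly the compositions $(0,0)$ and $(i,j)$ with $i\ne j$. So it remains to consider $(\ell,\ell)$ with $\ell>0$. If $\ell$ is not a multiple of $L_{X,Y}$, then some $d\in D$ does not divide $\ell$, and Lemma \ref{lem:pair} gives a walk.

Now let $\ell$ be a positive multiple of $L_{X,Y}$. By Lemma \ref{lem:pair}, a walk of composition $(\ell,\ell)$ from $P_{t,0}$ would stay on the cycle for $t$. It would have no minus moves, hence no plus moves, so $\ell<t<2Y$. This is impossible, since $L_{X,Y}>2Y$.
\end{proof}

Every prime between $2Y$ and $(X+2)Y$ belongs to $D$. By the prime number theorem \cite{HW}, we obtain
\begin{equation}\label{eq:L}
\log L_{X,Y}\ge(1+o(1))\,XY\qquad\text{as }X\to\infty.
\end{equation}

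\section{Reduction to a Single Input}\label{sec:red}

In this section we transform a digraph into a system that has one state which is isolated only at the images of the missing compositions. Local reachability also demands that \emph{all other} states are isolated somewhere. This requires extra arcs into the digraph, and the walks through these arcs must not interfere with the original ones. We achieve this by subdividing the arcs, so that the two kinds of walks can be separated by a congruence modulo $4$.

\begin{theorem}\label{thm:red}
Let $G$ be a two-colored digraph on $N$ vertices with a nonempty set of initial vertices, and let $U$ be its set of missing compositions. In polynomial time one can construct a positive 2D system of dimension $12N+11$, with one input and with entries in $\{0,1\}$, which is locally reachable if and only if $U\ne\emptyset$. In that case its index is
\[
8N+7+\min\{3i+2j : (i,j)\in U\}.
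\]
\end{theorem}

\begin{proof}
Number the vertices of $G$ as $0,\dots,N-1$. Add a vertex $z=N$ that is not initial, and whose only arcs are an $a$-loop and a $b$-loop. We describe the influence digraph of the system, and let the matrices be its adjacency matrices.

Each $p\in\{0,\dots,N\}$ gives four states $p^0,p^1,p^2,p^3$, with arcs
\[
p^0\xrightarrow{a}p^1\xrightarrow{a}p^2,\qquad p^0\xrightarrow{b}p^3.
\]
Every $a$-arc from $p$ to $q$ gives an arc $p^2\xrightarrow{b}q^0$, and every $b$-arc from $p$ to $q$ gives an arc $p^3\xrightarrow{b}q^0$. So the walks from $p$ to $q$ of composition $(i,j)$ correspond to the walks from $p^0$ to $q^0$ of composition
\[
\Phi(i,j)=(2i,\,i+2j).
\]
Note that $\Phi$ is injective. Next we add states $f_1,\dots,f_{8N+6}$ and a state $\tau$, which brings the number of states to $12N+11$. With $s$ denoting the source, the remaining arcs are:
\[
\renewcommand{\arraystretch}{1.4}
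\begin{array}{|l|l|}
\hline
s\xrightarrow{a}f_1\xrightarrow{a}f_2\xrightarrow{a}\cdots\xrightarrow{a}f_{8N+6} & \\
f_{8p+3}\xrightarrow{b}p^0\quad\text{for }p=0,\dots,N & \text{test arcs}\\
f_{8N+6}\xrightarrow{b}p^0\quad\text{for initial }p & \text{main arcs}\\
z^2\xrightarrow{a}\tau & \\
\hline
\end{array}
\]
A walk from $s$ that leaves the path of the $f_i$ uses exactly one test arc or main arc.

First we show that all states other than $\tau$ are isolated early. To do so, we list the compositions $(i,j)$ with $j\le2$ of walks from $s$.
\begin{itemize}
\item For $j=0$ the walk ends in $f_i$. So $f_i$ is isolated at $(i,0)$.
\item For $j=1$, the test arc into $p^0$ leads to $p^0,p^1,p^2$ at $i=8p+3,\,8p+4,\,8p+5$ respectively. The walks that use a main arc or end in $\tau$ have $i\ge8N+6$. So $p^0,p^1,p^2$ are isolated at these three compositions.
\item For $j=2$, the test arc into $p^0$ leads to $p^3$ at $i=8p+3$, and to states $q^0,q^1,q^2$ at $i=8p+5,\,8p+6,\,8p+7$. Again, the walks that use a main arc or end in $\tau$ have $i\ge8N+6$. So $p^3$ is isolated at $(8p+3,2)$.
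\end{itemize}
Hence every state other than $\tau$ is isolated at some $v$ with $|v|\le8N+6$.

Now we consider $\tau$. It can be reached only through the test arc into $z^0$. Since $z$ has both loops, $\tau$ belongs to $R_s(w)$ if and only if
\[
w=(8N+6,\,1)+\Phi(v)\qquad\text{for some }v\in\N^2.
\]
Fix such $w$ and $v$. We determine the other elements of $R_s(w)$. The $f_i$ are not among them, since the second coordinate of $w$ is positive. Define the \emph{class} of $(i,j)$ as $i+2j$ modulo $4$. All values of $\Phi$ have class $0$, and so has $w$. The steps from $p^0$ to $p^1,p^2,p^3$ add $1,2,2$ to the class respectively.

A walk that ends with a test arc has class $1$. So a walk through a test arc that ends in a state $p^e$ has class $1$, $2$ or $3$, and its composition is not $w$. A walk that ends with a main arc has composition $(8N+6,1)$, of class $0$. So a walk through a main arc has class $0$ only if it ends in a state $p^0$. Its composition is then $(8N+6,1)+\Phi(v')$, where $v'$ is the composition of a walk in $G$ from an initial vertex to $p$. All such $v'$ occur.

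We conclude that $R_s(w)=\{\tau\}$ if and only if $v\in U$. For $v=(i,j)$ we have $|w|=8N+7+3i+2j$, and the theorem follows from Property \ref{prop:crit}.
\end{proof}

Combining this with Proposition \ref{prop:missing} gives the following.

\begin{corollary}\label{cor:sys}
Let $X\ge1$ and $Y\ge2$, and let $N$ be given by \eqref{eq:size}. There is a locally reachable system of dimension $12N+11$, with one input and with entries in $\{0,1\}$, whose index is $8N+7+5L_{X,Y}$.
\end{corollary}

For example, $X=5$ and $Y=6$ give $D=\{13,17,19,23,25,29,31,35,37,41\}$ and $N=77$. The resulting system has dimension $935$ and index larger than $10^{14}$. By \eqref{eq:L}, the choice $X=Y$ already gives index $\exp(\Omega(n))$ in dimension $n$. We will make a better choice in Section \ref{sec:main}.

\section{Periodicity of Compositions}\label{sec:per}

In the construction above, the periods came from pairs of cycles. We now show that essentially no other periods can occur. Throughout this section $G$ is an arbitrary two-colored digraph on $N\ge3$ vertices. Write $E(v)$ for the set of pairs $(p,q)$ such that there is a walk from $p$ to $q$ of composition $v$. A \emph{cycle} is a nonempty closed walk without repeated vertices, apart from its end points. Its composition $\gamma$ satisfies $1\le|\gamma|\le N$.

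\subsection{Walks and Cycles}

The following decomposition is the one used in \cite[Lemma 4.2]{T10}.

\begin{lemma}\label{lem:dec}
For every walk $W$ there is a walk $W_0$ of length at most $N^2$, with the same end points and the same set of vertices, such that the composition of $W$ is that of $W_0$ plus a sum of compositions of cycles on vertices of $W$.
\end{lemma}

\begin{proof}
Cut $W$ at the first visit to each of its vertices. This gives at most $N$ pieces. Remove cycles from each piece until it has no repeated vertices. The end points of the pieces are kept, so no vertex of $W$ is lost.
\end{proof}

In every strong component of $G$ that has a cycle, we select one cycle. If the component has another cycle whose composition is not parallel to that of the first, we select one such cycle as well. Let $\gamma_1,\dots,\gamma_r$ be the compositions of the selected cycles. The components are disjoint, so $\sum_i|\gamma_i|\le2N$. Let $M$ be the least common multiple of $1,\dots,N$ and of all nonzero numbers $|\det(\gamma_i,\gamma_j)|$.

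\begin{lemma}\label{lem:M}
We have $\log M=O(N\sqrt{\log N})$.
\end{lemma}

\begin{proof}
Let $P=\lceil N\sqrt{\log N}\,\rceil\ge N$. Note that $|\det(\gamma_i,\gamma_j)|\le|\gamma_i||\gamma_j|\le N^2$. The numbers $1,\dots,N$ and the nonzero determinants with $|\gamma_i||\gamma_j|\le P$ all divide $\lcm(1,\dots,P)$. This is $e^{O(P)}$ by Chebyshev's bound \cite{HW}. Since $\sum_{i,j}|\gamma_i||\gamma_j|\le4N^2$, there are at most $4N^2/P$ other pairs $(i,j)$. Hence
\[
\log M\le O(P)+\frac{4N^2}{P}\cdot2\log N=O(N\sqrt{\log N}).\qedhere
\]
\end{proof}

\subsection{Periodicity within a Sector}

List the primitive vectors $\rho\in\N^2$ with $|\rho|\le N$ in order of their slope. The map $(i,j)\mapsto j/(i+j)$ identifies this list with the Farey series of order $N$. Consequently, two adjacent vectors in the list have determinant $\pm1$ \cite{HW}. So every $v\in\N^2$ can be written as $k\rho+l\sigma$, with $\rho,\sigma$ adjacent and $k,l\in\N$. Put $K=4N^5$.

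\begin{lemma}\label{lem:per}
Let $\rho$ and $\sigma$ be adjacent, in either order. If $k,k'\ge K$, $k\equiv k'\pmod M$ and $l\ge0$, then $E(k\rho+l\sigma)=E(k'\rho+l\sigma)$.
\end{lemma}

\begin{proof}
Write $v=k\rho+l\sigma$ and $v'=k'\rho+l\sigma$. By symmetry, it suffices to transform a walk $W$ of composition $v$ into a walk of composition $v'$ with the same end points. Apply Lemma \ref{lem:dec}. Let $v_0$ be the composition of $W_0$, and let $\mathcal C$ be the multiset of the compositions of the cycles that make up $v-v_0$.

For $y\in\Z^2$ write $y=\alpha(y)\rho+\beta(y)\sigma$. By Cramer's rule, $\alpha(y)$ and $\beta(y)$ are integers of absolute value at most $N|y|$. The composition $\gamma$ of a cycle is a positive multiple of a vector in our list, so it does not lie strictly between $\rho$ and $\sigma$. Therefore
\begin{equation}\label{eq:side}
\beta(\gamma)>0\quad\Longrightarrow\quad\alpha(\gamma)\le0.
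\end{equation}
We distinguish two cases.

\medskip\noindent
\emph{Case 1: $\beta$ does not take both signs on $\mathcal C$.} Let $v_1$ be the sum of $v_0$ and all $\gamma\in\mathcal C$ with $\beta(\gamma)\ne0$. Then $\beta(v_1)=l$, and we claim that $\alpha(v_1)\le2N^5$.

If $\beta\ge0$ on $\mathcal C$, then \eqref{eq:side} gives $\alpha(v_1)\le\alpha(v_0)\le N^3$. If $\beta\le0$ on $\mathcal C$, then $l\ge0$ and $\beta(v_0)\le N^3$ show that at most $N^3$ elements of $\mathcal C$ have $\beta<0$. Each of them has $\alpha\le N^2$, so $\alpha(v_1)\le N^3+N^5$. This proves the claim.

The other elements of $\mathcal C$ have the form $c_1\rho,c_2\rho,\dots$ with $1\le c_j\le N$. The sum of the $c_j$ is $k-\alpha(v_1)>0$, so there is at least one of them. Their greatest common divisor $g$ divides both $M$ and $k-\alpha(v_1)$. So $g$ divides $k'-\alpha(v_1)$, which is at least $N^2$.

Every multiple of $g$ is congruent modulo $c_1$ to a sum of fewer than $c_1$ numbers $c_j$, with repetitions allowed. Such a sum is less than $N^2$. It follows that $k'-\alpha(v_1)$ is a nonnegative integer combination of the $c_j$. Hence $v'-v_0$ is a nonnegative integer combination of elements of $\mathcal C$. The corresponding cycles all meet $W_0$, and inserting them in $W_0$ gives the required walk.

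\medskip\noindent
\emph{Case 2: there are $\gamma,\gamma'\in\mathcal C$ with $\beta(\gamma)<0<\beta(\gamma')$.} All vectors involved lie in the first quadrant. By \eqref{eq:side}, their directions appear in the order $\gamma,\rho,\sigma,\gamma'$, where only the last two may coincide. So $\rho$ lies in the interior of the cone generated by $\gamma$ and $\gamma'$, and $\sigma$ lies in this cone.

Let $\Delta=|\det(\gamma,\gamma')|$, so that $1\le\Delta\le N^2$. For $y\in\Z^2$ write
\[
\Delta y=\lambda(y)\gamma+\mu(y)\gamma'.
\]
Then $\lambda(y)$ and $\mu(y)$ are integers of absolute value at most $N|y|$. They are positive for $y=\rho$ and nonnegative for $y=\sigma$. Hence $\lambda(v'),\mu(v')\ge k'$.

Let $\Gamma$ be the set of compositions of all cycles in the strong components that $W$ visits, and let $\Lambda$ be the subgroup of $\Z^2$ generated by $\Gamma$. If the selected cycles in these components all had parallel compositions, then all of $\Gamma$ would be parallel. This is not so, since $\gamma,\gamma'\in\Gamma$. So $\Gamma$ contains independent vectors $\gamma_i,\gamma_j$. Their determinant divides $M$, which gives
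\[
M\Z^2\subseteq\Z\gamma_i+\Z\gamma_j\subseteq\Lambda.
\]

By inserting at most $N$ closed walks of length at most $2N$ in $W_0$, we obtain a walk $W_1$ that visits every vertex of these components. Its composition $v_1$ satisfies $|v_1|\le3N^2$. A closed walk decomposes into cycles, so $v_1-v_0\in\Lambda$. Also $v-v_0\in\Lambda$ and $v'-v\in M\Z^2$. Hence $v'-v_1\in\Lambda$.

The group $\Lambda/(\Z\gamma+\Z\gamma')$ has order at most $\Delta$ and is generated by $\Gamma$. So each of its elements is a sum of fewer than $\Delta$ elements of $\Gamma$, because the partial sums in a shortest such sum are distinct. We therefore find a sum $y$ of elements of $\Gamma$ with $|y|\le N^3$ and
\[
v'-v_1-y\in\Z\gamma+\Z\gamma'.
\]
Both $\lambda$ and $\mu$ are at least $k'-N(3N^2+N^3)\ge0$ on this vector, so its coefficients with respect to $\gamma,\gamma'$ are nonnegative. Thus $v'-v_1$ is a nonnegative integer combination of elements of $\Gamma$. The corresponding cycles all meet $W_1$, and inserting them in $W_1$ gives the required walk.
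\end{proof}

\begin{proposition}\label{prop:small}
For every $v\in\N^2$ there is $v'\in\N^2$ such that $E(v')=E(v)$ and $|v'|\le\exp(O(N\sqrt{\log N}))$. The implied constant is absolute.
\end{proposition}

\begin{proof}
Write $v=k\rho+l\sigma$ with $\rho,\sigma$ adjacent and $k,l\in\N$. If $k\ge K+M$, then Lemma \ref{lem:per} allows us to replace $k$ by the number in $[K,K+M)$ that is congruent to it modulo $M$. Exchanging the roles of $\rho$ and $\sigma$, we do the same for $l$. The resulting vector satisfies $|v'|\le2N(K+M)$, and Lemma \ref{lem:M} gives the bound.
\end{proof}

The \emph{Hurwitz product} of $A_1$ and $A_2$ of composition $(i,j)$ is the sum of all products of $i$ factors $A_1$ and $j$ factors $A_2$. Its \emph{degree} is $i+j$. For nonnegative matrices, its entry $(q,p)$ is positive exactly when $(p,q)\in E(i,j)$ in the associated digraph. So Proposition \ref{prop:small} says that every zero pattern of a Hurwitz product of two nonnegative $N\times N$ matrices occurs in degree $\exp(O(N\sqrt{\log N}))$.

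\section{Main Asymptotic Results}\label{sec:main}

We now optimize the construction of Sections \ref{sec:graph} and \ref{sec:red}, and apply Section \ref{sec:per} to influence digraphs. After that we use both to determine the complexity of local reachability.

\subsection{Asymptotic Lower Bound}

In \eqref{eq:size} the parameter $Y$ costs $3Y\varphi(Y)$ vertices, while the bound \eqref{eq:L} is linear in $Y$. So it pays to choose $Y$ with many small prime factors.

\begin{theorem}\label{thm:lower}
For all large $n$ there is a locally reachable positive 2D system of dimension at most $n$, with one input and with entries in $\{0,1\}$, whose index is
\[
\exp\big(\Omega(n\sqrt{\log\log n})\big).
\]
\end{theorem}

\begin{proof}
Let $Z$ be the product of the primes up to $\frac14\log n$, and let $\eta=Z/\varphi(Z)$. By the prime number theorem and Mertens' theorem \cite{HW}, we have $Z=n^{1/4+o(1)}$ and $\eta=\Theta(\log\log n)$. Take $X=\lfloor\sqrt n/10\rfloor$, and let $Y$ be the largest multiple of $Z$ that is at most $\sqrt{n\eta}/10$. Then $Y=(1+o(1))\sqrt{n\eta}/10$.

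Since $Z$ divides $Y$, we have $Y\varphi(Y)\le Y^2/\eta\le n/100$. So \eqref{eq:size} gives $N\le n/25+o(n)$, and $12N+11\le n$ for large $n$. By Corollary \ref{cor:sys} and \eqref{eq:L}, the logarithm of the index is at least
\[
(1+o(1))\,XY=(1+o(1))\,\frac{n\sqrt{\eta}}{100}.\qedhere
\]
\end{proof}

\subsection{Asymptotic Upper Bound}

\begin{theorem}\label{thm:upper}
Every locally reachable positive 2D system of dimension $n\ge2$, with any number of inputs, has index
\[
\exp\big(O(n\sqrt{\log n})\big).
\]
\end{theorem}

\begin{proof}
Let $q$ be a state. By Property \ref{prop:crit} there are a source $s$ and a composition $v$ with $R_s(v)=\{q\}$. Sources have no incoming arcs, so all walks from $s$ lie in the subgraph formed by $s$ and the $n$ states. Apply Proposition \ref{prop:small} to this subgraph, with $N=n+1$. It gives $v'$ with $|v'|\le\exp(O(n\sqrt{\log n}))$ and $R_s(v')=R_s(v)=\{q\}$. As $q$ was arbitrary, Property \ref{prop:crit} gives the result.
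\end{proof}

\subsection{Deciding Local Reachability}

Local reachability depends only on the influence digraph, which we take as the input of the decision problem. We use two known results.
\begin{itemize}
\item For a nondeterministic finite automaton on two letters, one can compute in polynomial time a representation of the set of compositions of its accepted words as a union of sets $w+\N w_1+\N w_2$ with $w,w_1,w_2\in\N^2$ \cite[Theorem 4.1]{T10}.
\item It is NP-hard to decide whether a nondeterministic finite automaton on one letter rejects some word \cite{SM73}.
\end{itemize}

\begin{theorem}\label{thm:np}
Deciding local reachability of positive 2D systems is NP-complete. It remains so for systems with one input and with entries in $\{0,1\}$.
\end{theorem}

\begin{proof}
For each state $q$ we guess a source $s$ and a composition $v$ at which $q$ is isolated. By Theorem \ref{thm:upper}, $O(n\sqrt{\log n})$ bits suffice for $v$. To check the guess, we test for each state $p$ whether $p\in R_s(v)$. For this we regard the influence digraph as an automaton with initial state $s$ and final state $p$, and use the first result above. Membership of $v$ in a set $w+\N w_1+\N w_2$ is an integer program in two variables, so it can be decided in polynomial time \cite{L83}. Hence the problem is in NP.

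For hardness, let $\mathcal A$ be an automaton on the letter $a$. Form a two-colored digraph from its transition graph by adding the following.
\begin{itemize}
\item A vertex $o$, which is the only initial vertex, with an $a$-arc to each initial state of $\mathcal A$.
\item A vertex without outgoing arcs, with a $b$-arc into it from each final state of $\mathcal A$.
\item A vertex $y$ with an $a$-loop, and an arc $o\xrightarrow{a}y$.
\item A path $o\xrightarrow{b}y'\xrightarrow{b}y''$, with an $a$-loop and a $b$-loop at $y''$.
\end{itemize}
The last two items provide the composition $(0,1)$ and all $(i,j)$ with $j\ne1$. The composition $(i+1,1)$ occurs if and only if $\mathcal A$ accepts $a^i$. So there is a missing composition if and only if $\mathcal A$ rejects some word. Theorem \ref{thm:red} completes the reduction.
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that the largest local reachability index of a positive 2D system of dimension $n$ is $\exp(n^{1+o(1)})$. This rules out all polynomial bounds, and all bounds of the form $C^n$, already for a single input. The upper bound holds for arbitrary systems, and puts the test for local reachability in NP, where it is complete. Both bounds come from the same mechanism: two cycles with independent compositions create a period given by their determinant.

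We did not determine the exact order of $\log I(n)$, which lies between $n\sqrt{\log\log n}$ and $n\sqrt{\log n}$. In our proofs the remaining gap is arithmetical. It concerns the largest possible least common multiple of the nonzero determinants $\det(\gamma_i,\gamma_j)$, for vectors $\gamma_i\in\N^2$ of total length $O(n)$.

\begin{thebibliography}{99}

\bibitem{BBGR06}
E.~Bailo, R.~Bru, J.~Gelonch and S.~Romero, On the reachability index of positive 2-D systems, \emph{IEEE Trans. Circuits Syst. II} \textbf{53} (2006).

\bibitem{BGR09}
E.~Bailo, J.~Gelonch and S.~Romero, An upper bound on the reachability index for a special class of positive 2-D systems, \emph{Electron. J. Linear Algebra} \textbf{18} (2009).

\bibitem{BGR14}
E.~Bailo, J.~Gelonch and S.~Romero-Viv\'o, Advances on the reachability index of positive 2-D systems, \emph{IEEE Trans. Automat. Control} \textbf{59} (2014).

\bibitem{C86}
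M.~Chrobak, Finite automata and unary languages, \emph{Theoret. Comput. Sci.} \textbf{47} (1986) 149--158.

\bibitem{CS87}
P.~G. Coxson and H.~Shapiro, Positive input reachability and controllability of positive systems, \emph{Linear Algebra Appl.} \textbf{94} (1987) 35--53.

\bibitem{FM78}
E.~Fornasini and G.~Marchesini, Doubly-indexed dynamical systems: state-space models and structural properties, \emph{Math. Systems Theory} \textbf{12} (1978) 59--72.

\bibitem{FV05}
E.~Fornasini and M.~E. Valcher, Controllability and reachability of 2-D positive systems: a graph theoretic approach, \emph{IEEE Trans. Circuits Syst. I} \textbf{52} (2005) 576--585.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th edn. (Oxford University Press, 2008), Chapters III and XXII.

\bibitem{K04}
T.~Kaczorek, Reachability index of the positive 2D general models, \emph{Bull. Polish Acad. Sci. Tech. Sci.} \textbf{52}(1) (2004) 79--81.

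\bibitem{KT10}
E.~Kopczy\'nski and A.~W. To, Parikh images of grammars: complexity and applications, \emph{Proceedings of LICS 2010} (IEEE, 2010), pp. 80--89.

\bibitem{L83}
H.~W. Lenstra, Jr., Integer programming with a fixed number of variables, \emph{Math. Oper. Res.} \textbf{8} (1983) 538--548.

\bibitem{SM73}
L.~J. Stockmeyer and A.~R. Meyer, Word problems requiring exponential time, \emph{Proceedings of STOC 1973} (ACM, 1973), pp. 1--9.

\bibitem{T10}
A.~W. To, Parikh images of regular languages: complexity and applications, arXiv:1002.1464 (2010).

\end{thebibliography}

\end{document}
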